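# Cut elimination for arbitrary trace conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct cut-elimination procedure for non-wellfounded proofs in classical modal logic, with an arbitrary set of good traces. It is correct for every Borel trace condition, and so covers the master modality and the full modal μ-calculus. More generally, cut elimination for a class of trace conditions is equivalent to determinacy of the games in that class. The Borel case cannot be obtained from a completeness theorem, because completeness is not provable in ZFC. With one further reduction rule, the procedure turns cyclic proofs into cut-free cyclic proofs of elementary size. This holds for a class of cut formulas that contains the guarded alternation-free formulas and has unbounded alternation depth.

## 1. Previous results

Sierra Miranda and Studer [SS] prove cut elimination for a non-wellfounded calculus for K⁺, the modal logic with the master modality. The theorem was first obtained by Shamkanov [Sh]. They ask how to treat more complex branch conditions. The strongest results we know are the following.

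* **Non-wellfounded proofs.** Bauer and Saurin [BS] prove syntactic cut elimination for the full modal μ-calculus, by translation into linear logic. For linear logic itself see [BDS, CL], and for a constructive modal fragment see [ALM]. These theorems concern the parity condition given by least and greatest fixed points. Afshari and Kloibhofer [AK] note that a direct proof for the modal μ-calculus remains of interest.
* **Cyclic proofs.** Afshari and Kloibhofer [AK] transform cyclic proofs directly into cut-free cyclic proofs, for guarded alternation-free formulas. Termination rests on Dickson's lemma, and no elementary bound is given.

We extend the first result from the parity condition to all Borel conditions, and identify exactly how much further one can go. We extend the second beyond the alternation-free fragment, with an elementary bound.

Our nets are the multicuts of [FS, BDS]. The use of a truth assignment to prove productivity goes back to [BDS]. Ordering objects by age, as in Section 6, is familiar from Safra's construction [Sa].

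## 2. The calculus and the new results

### Languages

A *language* is a set of formulas with an involution ¬. Each formula has exactly one of the shapes

$$p,\quad \neg p,\quad \bigvee_{i\in I}\varphi_i,\quad \bigwedge_{i\in I}\varphi_i,\quad [a]\varphi_0,\quad \langle a\rangle\varphi_0\qquad(I\subseteq\omega).$$

The *constituents* $\varphi_i$ are again formulas, and ¬ obeys the De Morgan laws, preserving indices. The constituent relation need not be wellfounded.

For a finite word $w$, write $\varphi_w$ for the corresponding iterated constituent. These formulas form the *closure* of $\varphi$. A *descent* from $\varphi$ is a word $z\in\omega^\omega$ such that $\varphi_w$ is defined for every finite prefix $w$ of $z$.

The language also comes with a *trace condition*. This assigns to each $\varphi$ a set $W_\varphi$ of *good* descents, such that:

* **(T1)** $iz\in W_\varphi$ if and only if $z\in W_{\varphi_i}$;
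* **(T2)** each descent from $\varphi$ lies in exactly one of $W_\varphi$ and $W_{\neg\varphi}$.

The modal μ-calculus is an example. Read $\mu x.\varphi$ as a unary disjunction and $\nu x.\varphi$ as a unary conjunction, each with its unfolding as constituent. A descent is good if the shortest fixed-point formula unfolded infinitely often is a ν-formula. Examples outside the μ-calculus include dynamic logic with non-regular programs, and the operator "some infinite path has its sequence of actions in $L$", for any set $L$.

### Proofs

A sequent is a finite family of formula occurrences. The rules are:

$$\frac{}{p,\neg p}\,(\mathrm{ax})\qquad
\frac{\Gamma,\varphi_i}{\Gamma,\bigvee_{j}\varphi_j}\,(\vee)\qquad
\frac{\Gamma,\varphi_i\quad(\text{all }i\in I)}{\Gamma,\bigwedge_{i\in I}\varphi_i}\,(\wedge)$$

$$\frac{\varphi,\Delta}{[a]\varphi,\langle a\rangle\Delta}\,(\Box)\qquad
\frac{\Gamma'}{\Gamma}\,(\mathrm{str})\qquad
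\frac{\Gamma,\chi\qquad\Gamma,\neg\chi}{\Gamma}\,(\mathrm{cut})$$

An instance of (str) includes a formula-preserving map from $\Gamma'$ to $\Gamma$. It combines weakening, contraction and exchange. Every occurrence in a premise, except a cut formula, *comes from* exactly one occurrence in the conclusion.

A *derivation* is a rooted directed graph labelled according to these rules, with every node reachable from the root. Infinite trees are included. A finite derivation is called *cyclic*. Its *size* is its total number of nodes, arcs and occurrences.

A *branch* is an infinite path from the root. A *trace* is a sequence of occurrences along a tail of a branch, each coming from the previous one. A trace *spells* a word: record $i$ whenever a rule (∨), (∧) or (□) takes it to the $i$-th constituent. The trace is *good* if this word is a good descent from its first formula. By (T1), goodness depends only on a tail of the trace.

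A *proof* is a derivation in which every branch has a good trace. General identity axioms are unnecessary, since by (T2) the usual expansion of $\varphi,\neg\varphi$ is a cut-free proof.

### Results

Let $\Lambda$ be a class of subsets of $\omega^\omega$ that contains the open sets and is closed under complements, finite unions and continuous preimages.

**Theorem 1.** *The following are equivalent.*

*(a) Every Gale–Stewart game with payoff in $\Lambda$ is determined.*

*(b) In every language, if a sequent has a proof whose cut formulas $\chi$ all satisfy $W_\chi\in\Lambda$, then it has a cut-free proof.*

*Under (a), the cut-free proof is produced by the procedure of Section 4, which does not depend on the trace condition.*

The proof may contain infinitely many different cut formulas, formulas may be unguarded, and the end-sequent is unrestricted.

Borel games are determined [Ma], so **cut elimination holds for all Borel trace conditions**. For projective conditions it is equivalent to projective determinacy. For arbitrary conditions it fails in ZFC. For the μ-calculus, all games in the proof are parity games, so parity determinacy [EJ] suffices.

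Interpret formulas in Kripke models by the usual evaluation game, with Verifier winning the infinite plays that spell good descents. A sequent is *valid* if, in every pointed model, Verifier has a winning strategy for one of its formulas. For K⁺ and the μ-calculus, the existence of cut-free proofs also follows from completeness [NW]. That route is not available in general.

**Theorem 2.** *If every valid sequent is provable, in every language with a Borel trace condition, then all analytic games are determined. Hence ZFC, if consistent, does not prove this completeness statement.*

For the cyclic result, consider the graph with an arc from each formula to each of its constituents. Call its strongly connected components *clusters*. A cluster is

* *weak* if the descents that stay in it are all good or all bad;
* *one-sided* if the modal arcs inside it all start at boxes, or all start at diamonds.

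A formula is *guarded* if every cycle in its closure contains a modal formula. It is *tame* if it is guarded, its closure is finite, and each cluster in its closure is weak or one-sided.

**Theorem 3.** *Let $\pi$ be a cyclic proof of size $n$ with tame cut formulas, in which every cycle passes through (□). The procedure of Section 4, extended by the shortcuts of Section 6, terminates with a cut-free cyclic proof of the same sequent, of size at most*

$$2^{2^{2^{O(n\log n)}}}.$$

The condition on cycles holds automatically for proofs consisting of guarded μ-formulas. Tame formulas include:

* All guarded alternation-free formulas, since their clusters are weak.
* Equivalents of all CTL\* formulas. Translating an existential path quantifier through a Büchi automaton uses only diamonds in the recursion; compare [Da].
* Formulas beyond any given level of the alternation hierarchy. On the binary tree with two deterministic actions, boxes can be replaced by diamonds, and the hierarchy is strict there [Ar].

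## 3. A lemma on sequences of finite trees

We use games on countable trees, possibly with finite plays, whose payoff on infinite plays is a continuous preimage of a set in $\Lambda$. By the closure properties of $\Lambda$, they can be coded as Gale–Stewart games with payoff in $\Lambda$. Under (a) they are therefore determined.

A *tower* is a sequence $T_0,T_1,\dots$ of finite nonempty trees in which every vertex of $T_{t+1}$ has a *parent* in $T_t$, and adjacent vertices have adjacent or equal parents. If the parents of its ends are adjacent, an edge *lies over* the edge joining them. All other edges, including those of $T_0$, are *new*.

A *thread* is a sequence of vertices $(v_t)_{t\ge0}$, each the parent of the next. A *line* is a sequence $(x_t,y_t)_{t\ge s}$ of ordered pairs of adjacent vertices such that $\{x_s,y_s\}$ is new and $x_t,y_t$ are the parents of $x_{t+1},y_{t+1}$. Its *reverse* is $(y_t,x_t)_{t\ge s}$. It is *based on* the thread $(v_t)$ if $x_t=v_t$ for all $t\ge s$.

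**Lemma 4.** *Assume (a). Let $G$ be a set of lines that contains no line together with its reverse. Suppose that, among the lines with any given first pair, $G$ is a continuous preimage of a set in $\Lambda$. Then there is a thread on which no line of $G$ is based.*

*Proof.* By removing leaves one at a time, list the vertices of each tree as $w_1,\dots,w_m$ so that each $w_i$ with $i<m$ has exactly one later neighbour. Let $f_i$ be the edge joining $w_i$ to that neighbour.

To each new edge we associate a two-player game that starts at this edge. A position is an edge, with one end held by each player. From an edge $e$ of $T_t$, play proceeds as follows, using the list for $T_{t+1}$.

* The edges $f_i$ lying over $e$ are offered in increasing order of $i$. The edge $f_i$ is offered to the player holding the parent of $w_i$.
* If he accepts, $f_i$ is the next position. Each player takes the end whose parent he held.
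* If no offer is accepted, the game ends. The winner is the player whose end of $e$ is closer to the parent of $w_m$.

An infinite play determines a line, with the first player's ends written first. He wins if and only if this line is not in $G$. Whichever player wins, the line read from the winner's side is not in $G$. Each of these games is determined, so fix a winning strategy for its winner.

Every edge is a position of exactly one game, and is reached by exactly one partial play. Call an edge *safe at* its end $v$ if, in this partial play, the player who ends up holding $v$ is the winner and follows his fixed strategy. In particular, a new edge is safe at exactly one end. Call a vertex *safe* if all its edges are safe at it.

A line based on a thread of safe vertices is a play of a winning strategy, read from the winner's side. So it is not in $G$. It remains to find such a thread.

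The tree $T_0$ has a safe vertex, because each edge disqualifies only one vertex and there are fewer edges than vertices.

Let $u\in T_t$ be safe. Call $w_i\in T_{t+1}$ *eligible* if its parent is $u$ and one of the following holds:

1. $i=m$;
2. $f_i$ is new and safe at $w_i$;
3. $f_i$ lies over an edge $e$, and the strategy of the holder of $u$ accepts $f_i$ when all earlier offers from $e$ have been declined.

An eligible vertex exists. This is clear if $u$ is the parent of $w_m$. Otherwise, let $e$ be the first edge on the path from $u$ to that parent. At $e$, the holder of $u$ loses if all offers are declined. His strategy must therefore accept some offer when his opponent declines them all.

Let $w_i$ be the first eligible vertex. The strategies at $u$ then decline every offer $f_j$ with $j<i$. Hence $f_i$, if it exists, is safe at $w_i$. Every other edge at $w_i$ is some $f_j$ with $j<i$, and there are two cases.

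* If $f_j$ is new, then $w_j$ has parent $u$ but is not eligible. So $f_j$ is not safe at $w_j$, and hence it is safe at $w_i$.
* Otherwise $f_j$ lies over an edge at $u$, and is offered to the opponent of the holder of $u$. The opponent may decline his earlier offers and accept this one. So $f_j$ is safe at $w_i$.

Thus every safe vertex has a safe child. ∎

## 4. The procedure

Fix a proof $\pi$.

### Nets and addresses

A *net* $N$ is a finite nonempty tree whose vertices are labelled by nodes of $\pi$. The *ports* of a vertex are the occurrences in the sequent at its label. Each edge $\{x,y\}$ *links* a port of $x$ with a port of $y$ carrying the negated formula. No port is linked twice. The remaining ports are *free*, and they form the *conclusion* of $N$.

A *route* consists of a vertex $x$ and a path in $\pi$ that starts at the label of $x$ and never passes from the conclusion of (□) to its premise. It is *terminal* if it ends at the conclusion of (ax) or (□).

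An *origin* is either a port of $N$ or a cut formula introduced on a route. In the second case it is identified by the route up to the premise containing it. Free ports are *external* origins. All others are *internal*. Internal origins come in dual pairs $o,\bar o$: the two ports of an edge, or the two cut formulas of a cut reached by a given route.

An *address* is a pair $\alpha=(o,w)$, where $o$ carries a formula $\varphi$ for which $\varphi_w$ is defined. It carries the formula $\varphi_w$, and it is external or internal according as $o$ is. Write $\alpha i=(o,wi)$ and, for internal addresses, $\bar\alpha=(\bar o,w)$. Each occurrence on a route has an address: follow it back to its origin $o$, and let $w$ be the word spelled on the way.

### Reducts

Call $p$ and $[a]\varphi$ *head formulas*, and their negations *body formulas*. The last sequent of a terminal route has exactly one head occurrence, and its other occurrences are body occurrences.

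A *reduct* of $N$ is a finite nonempty tree whose vertices are labelled by terminal routes, such that:

* each edge links two occurrences with dual internal addresses, one in the last sequent at each of its ends;
* every occurrence with an internal address in these last sequents is linked exactly once.

Each edge uses exactly one head occurrence. Counting vertices and edges gives:

> **(H)** In any subtree of a reduct, exactly one head occurrence is not linked within that subtree.

Linked formulas are negations of each other, so there are two kinds of reduct.

In the first kind, all routes end in (ax) with the same variable $p$. The count also applies to body occurrences, so the unlinked occurrences form the axiom $p,\neg p$.

In the second kind, all routes end in (□) with the same action $a$. The unlinked occurrences form a sequent $[a]\varphi,\langle a\rangle\Delta$. Replace each route by the premise of its final (□), keeping the links. This gives a net $N'$ with conclusion $\varphi,\Delta$, which we call an *expansion* of $N$.

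The *parent* of a vertex of $N'$ is the vertex at which its route began. Consider an edge of $N'$. If its two origins belong to a cut, its ends have equal parents. Otherwise it lies over an edge of $N$. In that case its two ports come from the two ports of that edge, spelling the same nonempty word.

### Running a net

We build a cut-free derivation of the conclusion of $N$ from the bottom up. Its current sequent is a finite set $H$ of external addresses, with one occurrence for each address. Initially $H=\{(o,\varepsilon):o\text{ is a free port}\}$. There are three kinds of *instruction*.

1. There is an instruction for each pair $(\alpha,i)$ such that some route applies (∨) with index $i$ at the external address $\alpha$. It is *enabled* if $\alpha\in H$ and $\alpha i\notin H$. To execute it, duplicate $\alpha$ by (str), apply (∨) to the copy, and continue with $H\cup\{\alpha i\}$.
2. There is an instruction for each external address $\alpha$ that is principal in an instance of (∧) reached by a route. It is enabled if $\alpha\in H$ and no $\alpha i$ is in $H$. To execute it, duplicate $\alpha$, apply (∧) to the copy, and continue in the $i$-th premise with $H\cup\{\alpha i\}$.
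3. There is an instruction for each reduct. It is enabled if the addresses of all its unlinked occurrences are in $H$. To execute it, pass to these occurrences by (str), and apply (ax) or (□). In the second case, start again with the expansion $N'$.

There are countably many instructions. List them so that each occurs infinitely often, and go through the list, executing those that are enabled. A *run* is this process together with a choice of premise at each (∧). It *stops* when it executes a reduct or an empty conjunction.

The procedure starts with the one-vertex net labelled by the root of $\pi$. It never consults the trace condition.

**Lemma 5.** *Assume (a), and that $W_\chi\in\Lambda$ for all cut formulas $\chi$ of $\pi$. A run that never stops produces an infinite path with a good trace.*

In particular, the procedure never stalls.

*Proof.* Let $H$ be the union of the sets occurring in the run. Since every instruction is listed infinitely often:

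* if a route applies (∨) with index $i$ at $\alpha\in H$, then $\alpha i\in H$;
* if a route reaches (∧) at $\alpha\in H$, then some $\alpha i$ is in $H$;
* no reduct has all its unlinked addresses in $H$.

Define the *derivable* addresses inductively. An internal address $\alpha$ is derivable if it is the head address in the last sequent of a terminal route, and every body address $\beta$ in that sequent either lies in $H$ or is internal with $\bar\beta$ derivable.

Call an internal address *true* if it carries a head formula and is derivable, or if it carries a body formula and its dual is not derivable.

For an internal origin $o$, consider the following game, starting at $(o,\varepsilon)$. Verifier chooses constituents of disjunctions and Falsifier chooses constituents of conjunctions. A player who cannot move loses. At a head or body formula the play ends, and Verifier wins if and only if the address is true. She wins an infinite play if and only if it is a good descent.

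The formula at $o$ lies in the closure of a cut formula or of its negation, so this game is determined. By (T2), the game for $\bar o$ is the same game with the players exchanged. Thus Falsifier wins for exactly one of $o,\bar o$. Call that origin *false*, and fix a winning strategy for it.

Each edge of $N$ has exactly one port that is not false. There are fewer edges than vertices, so at some vertex $x$ all linked ports are false. We construct a route from $x$ with this invariant:

> Each occurrence either has its address in $H$, or has a false origin and an address consistent with Falsifier's strategy.

The rules (str) and (∨) preserve the invariant. At (∧), choose a premise supplied by $H$ or by the strategy. At (cut), choose the premise whose new origin is false.

Suppose the route becomes terminal. No internal address in its last sequent is true. So every body address there lies in $H$ or has a derivable dual. If the head address were internal, it would be derivable and hence true. It therefore lies in $H$.

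Now attach, to each internal body occurrence, a separate copy of the route that derives its dual, and continue recursively. Derivability is inductive and sequents are finite, so the resulting tree is finite. It is a reduct with all its unlinked addresses in $H$, a contradiction.

The route is therefore infinite. It is a tail of a branch of $\pi$, so it has a good trace. The origin $o$ of this trace is not internal, because Falsifier's strategies are winning. Hence there is a good descent $z$ from the formula at $o$ such that $(o,w)\in H$ for all finite prefixes $w$ of $z$.

In the run, addresses are never removed, and each $\alpha i$ is introduced from $\alpha$. So the path produced by the run has a trace spelling $z$. ∎

Now consider a branch of the output that passes through infinitely many nets $N_0,N_1,\dots$. These nets form a tower. For any thread $(v_t)$, the routes from $v_t$ to $v_{t+1}$, with their final modal steps, concatenate to a branch of $\pi$. Call a trace on this branch *linked* if it passes through a linked port of $v_t$ for all large $t$.

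**Lemma 6.** *If some thread has no good linked trace, then the output branch has a good trace.*

*Proof.* The branch of $\pi$ given by the thread has a good trace. For all large $t$, this trace passes through a port $h_t$ of $v_t$. By the definition of a reduct, $h_{t+1}$ is free if and only if $h_t$ is free. The trace is not linked, so all these ports are free.

From $h_t$ to $h_{t+1}$ the trace spells a word $w0$, where $(h_t,w)$ is an unlinked address of the executed reduct. That address was in $H$. So the output also leads from $h_t$ to $h_{t+1}$ while spelling $w0$. Concatenating these pieces gives a good trace. ∎

## 5. Proofs of Theorems 1 and 2

**Proof of Theorem 1, (a) ⇒ (b).** The output is a cut-free derivation of the end-sequent of $\pi$. A branch that eventually stays in one run has a good trace by Lemma 5. Every other branch determines a tower of nets.

Along a line $(x_t,y_t)_{t\ge s}$ of this tower, the linked ports at the $x_t$ spell a descent $z$ from a formula $\varphi$. Those at the $y_t$ spell the same descent from $\neg\varphi$. Put the line in $G$ if $z\in W_\varphi$.

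By (T2), $G$ contains no line together with its reverse. The word $z$ depends continuously on the line. Also $W_\varphi\in\Lambda$, because $\varphi$ is in the closure of a cut formula or of its negation. So Lemma 4 gives a thread on which no line of $G$ is based.

The edges along any linked trace of this thread form a tail of a line based on it. Hence no linked trace is good, and Lemma 6 applies. ∎

**Proof of Theorem 1, (b) ⇒ (a).** Suppose the game with payoff $A\in\Lambda$ is undetermined. For finite words $s$, let $\varphi_s=\bigvee_i\varphi_{si}$ if $|s|$ is even, and $\varphi_s=\bigwedge_i\varphi_{si}$ if $|s|$ is odd. Put $W_{\varphi_s}=\{z:sz\in A\}$, and add negations.

Derive $\varphi_\varepsilon$ by executing instructions of kinds 1 and 2 fairly, now for all addresses. The addresses on any branch contain every move of player I and one reply of player II to each. They therefore form a strategy for II. This strategy is not winning, so some play consistent with it lies in $A$. That play is spelled by a good trace on the branch.

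Thus $\varphi_\varepsilon$ has a cut-free proof. Since I has no winning strategy, $\neg\varphi_\varepsilon$ has one too. One cut now proves the empty sequent. But a cut-free derivation of the empty sequent contains only empty sequents and instances of (str), so it is not a proof. Hence (b) fails. ∎

**Proof of Theorem 2.** It suffices to treat games with moves in $\{0,1\}$. Let $A\subseteq2^\omega$ be the projection of a Borel set $B\subseteq2^\omega\times2^\omega$. Use the actions $0,1$ and the formulas

$$X_0=[0]X_1\vee[1]X_1,\qquad X_1=[0]X_0\wedge[1]X_0,\qquad
Y_{s,u}=\bigvee_{a,b\in\{0,1\}}\langle a\rangle Y_{sa,ub},$$

together with their constituents and negations. No descent from $X_0$ or $X_1$ is good. A descent from $Y_{s,u}$ is good if its subscripts converge to a point of $B$. This trace condition is Borel. Consider the sequent $X_0,Y_{\varepsilon,\varepsilon}$.

*If II has no winning strategy for $A$, the sequent is valid.* Suppose Verifier does not win $X_0$ at a state $q$. This evaluation game is open, so Falsifier has a winning strategy. It yields a strategy for II all of whose plays label infinite paths from $q$. One such play $x$ lies in $A$, so $(x,y)\in B$ for some $y$. Verifier wins $Y_{\varepsilon,\varepsilon}$ by following $x$, $y$ and that path.

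*If the sequent is provable, I has a winning strategy.* By Theorem 1 there is a cut-free proof. Player I walks up this proof, crossing one modal rule for each move of the game. The walk always reaches another modal rule: there are no axioms, and a branch with finitely many modal rules has no good trace.

On his own turn he meets no conjunction, and he plays the action of the next modal rule. When II plays $a$, he chooses the conjunct $[a]X_0$ at every conjunction, so the next modal rule has action $a$. The resulting branch has a good trace, which must run through the formulas $Y_{s,u}$. Their first subscripts record the play, so the play lies in $A$.

Completeness therefore implies analytic determinacy. This implies that $0^\sharp$ exists [Ha], which is false in $L$. ∎

Analytic determinacy has appeared before in connection with ω-context-free languages and their proof systems [Fi, DD].

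## 6. Cyclic proofs

Let $\pi$ be as in Theorem 3. Expansions can make nets arbitrarily large. We keep them bounded by deleting the part of a net between two cuts on the same formula. Ordinal tags on the edges determine when this is allowed.

### Ranks, signs and tags

Consider the clusters in the closures of the cut formulas and their negations. No such cluster $C$ equals $\neg C$. This is clear if $C$ has no cycle. Otherwise negation reverses goodness in the weak case, and reverses the kind of modality in the one-sided case.

If $\neg C$ were reachable from $C$, duality would make $C$ reachable from $\neg C$, and they would be equal. So reachability partially orders the pairs $\{C,\neg C\}$. Give distinct pairs distinct natural numbers as *ranks*, decreasing along this order.

Call a rank *weak* if its clusters are weak, and *one-sided* otherwise. Give the two clusters of each rank opposite *signs*:

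* For a weak rank, all descents staying in the cluster of sign − are bad.
* For a one-sided rank, the modal arcs inside the cluster of sign + start at boxes.

Every edge of a net now has a rank, and its two ports have opposite signs.

Each edge also carries a *tag* $\omega\cdot r+j$, where $r$ is its rank and $j<\omega$. In an expansion, an edge lying over an edge of the same rank inherits its tag. All other edges receive pairwise distinct *fresh* tags, with $j$ larger than every value used before. So an edge never has a larger tag than the edge it lies over.

### Shortcuts

Let $x_0,\dots,x_k$ be a simple path in a net, with edges $e_1,\dots,e_k$. The *label* of $e_i$ on this path is the formula at its port at $x_{i-1}$.

Suppose that $k\ge2$ and that $e_1$ and $e_k$ have the same label. Let $\tau$ be the minimum of their tags. Suppose also that either

* all edges between them have tags $>\tau$; or
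* $e_1$ and $e_k$ both have tag $\tau$, and all edges between them have tags $\ge\tau$.

The corresponding *shortcut* deletes $e_1$, $e_k$ and the whole component between them. It then links the vacated ports of $x_0$ and $x_k$ by an edge with tag $\tau$. Each surviving vertex is its own parent.

The conclusion of the old net follows from that of the new net by (str). Surviving ports remain free or linked as before. Hence Lemma 6 still holds when shortcuts are interleaved with expansions.

Fix an infinite sequence $N_0,N_1,\dots$ of expansions and shortcuts, beginning with the one-vertex net. It contains infinitely many expansions, since shortcuts decrease the number of vertices.

For $\tau\le\omega^2$, a *$\tau$-region* is a component of the forest of edges with tags $\ge\tau$. A *$\tau$-cell* is a $(\tau+1)$-region. A *$\tau$-edge* is an edge with tag $\tau$, and its ports are *$\tau$-ports*.

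**Lemma 7.**

1. *The parents of the vertices of a $\tau$-region lie in a single $\tau$-region, called its parent.*
2. *All $\tau$-ports of a $\tau$-cell have the same sign. If the cell has a $\tau$-port and $\tau$ is not fresh at this step, its parent has a $\tau$-port of the same sign.*
3. *If $\tau$ has one-sided rank, a $\tau$-cell has at most one $\tau$-port of sign +.*

*Proof.* For (1), take an edge with tag $\ge\tau$. In either kind of step, the parents of its ends are equal or are joined by a path with tags $\ge\tau$.

We prove (2) and (3) by induction along the sequence. When $\tau$ is fresh, there is only one $\tau$-edge. Its ends lie in different $\tau$-cells, so both claims hold.

In a later expansion, each $\tau$-port comes from a $\tau$-port in the same cluster. Together with (1), this proves (2). If the rank is one-sided, a $\tau$-port of sign + comes from a head occurrence of the reduct. That occurrence is linked outside its cell, so (3) follows from (H).

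In a shortcut, a port can become a $\tau$-port only if exactly one of $e_1,e_k$ has tag $\tau$ and the other has a larger tag. Say $e_1$ has tag $\tau$. Then $x_1$ and $x_k$ lay in the same $\tau$-cell. The new $\tau$-port at $x_k$ carries the same formula as the deleted $\tau$-port at $x_1$. Thus the $\tau$-ports of each new cell inject into those of its parent, preserving signs. This proves (2) and (3). ∎

By (2), a $\tau$-cell that has a $\tau$-port has a well-defined sign.

**Lemma 8.** *Some thread of $N_0,N_1,\dots$ has no good linked trace.*

*Proof.* By recursion on $\tau\le\omega^2$ we choose $\tau$-regions $X^\tau_t\subseteq N_t$. They decrease with $\tau$, and $X^\tau_t$ is the parent of $X^\tau_{t+1}$. We ensure:

> $(*)_\tau$ No good trace along a thread passes through $\tau$-ports of $X^{\tau+1}_t$ for all large $t$.

Put $X^0_t=N_t$. At a limit $\lambda$, take intersections. These are $\lambda$-regions, because each net has only finitely many tags.

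Suppose $X^\tau$ has been chosen. If $X^\tau_t$ contains a $\tau$-edge for only finitely many $t$, use König's lemma to choose any sequence of $\tau$-cells inside $X^\tau$, each the parent of the next. Then $(*)_\tau$ is trivial.

Otherwise, by Lemma 7, $X^\tau_t$ contains a $\tau$-edge at every time from the creation of $\tau$ onwards. It is enough to choose cells for all large $t$, since the earlier ones are then determined by taking parents.

*Weak rank.* At each of these times, $X^\tau_t$ contains a cell of sign −. After the creation of $\tau$, the parent of such a cell again has sign −. König's lemma gives a sequence of such cells, which we take as $X^{\tau+1}$. A trace through their $\tau$-ports stays in the cluster of sign −, so it is not good.

*One-sided rank.* Contract the $\tau$-cells of any $\tau$-region containing a $\tau$-edge. In the resulting tree, each edge joins cells of opposite signs. By Lemma 7(3), the cells of sign + are leaves. So the tree is a star, centred at its unique cell of sign −.

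It follows that two $\tau$-edges on a path inside a $\tau$-region have labels of opposite signs. Hence no shortcut has two $\tau$-edges as its $e_1$ and $e_k$. After the creation of $\tau$, every $\tau$-edge therefore has a unique *predecessor*:

* after an expansion, the edge it lies over;
* after a shortcut, itself if it is an old edge, and otherwise the one of $e_1,e_k$ with tag $\tau$.

As the proof of Lemma 7 shows, the parent of the cell of sign + at a $\tau$-edge is the cell of sign + at its predecessor.

Call an infinite sequence of $\tau$-edges, each the predecessor of the next, a *chain*. A chain spells one descent on both of its sides, with shortcuts contributing no letters. By (T2), it is good for exactly one sign. A trace that stays on $\tau$-ports follows one side of a chain.

If no chain inside $X^\tau$ is good for sign −, let $X^{\tau+1}$ consist of the central cells. Then $(*)_\tau$ holds.

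Otherwise choose such a chain, and let $X^{\tau+1}$ consist of the cells of sign + at its edges. These cells have no other $\tau$-ports, and the chain is not good for sign +. Again $(*)_\tau$ holds.

Finally, the regions $X^{\omega^2}_t$ are single vertices, and they form a thread. Along any linked trace of this thread the tags never increase. They are therefore eventually equal to some $\tau$, and the trace is not good by $(*)_\tau$. ∎

Call a net *reduced* if it admits no shortcut.

**Lemma 9.** *A reduced net has at most $S=(n+1)^{(n+1)!}$ vertices.*

*Proof.* We show by induction on $m$ that a simple path with at most $m$ distinct labels has fewer than $(m+1)!$ edges. The case $m=0$ is trivial.

Let $\tau$ be the least tag on the path. Its $\tau$-edges have distinct labels, by the second shortcut condition, so there are at most $m$ of them. They divide the rest of the path into at most $m+1$ segments. Each segment is adjacent to a $\tau$-edge and, by the first shortcut condition, omits its label. The length is thus at most

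$$m+(m+1)(m!-1)=(m+1)!-1.$$

There are at most $n$ labels, and every vertex has degree at most $n$. The bound follows. ∎

### Proof of Theorem 3

Let $N$ be a reduced net. Every cycle of $\pi$ passes through (□), so all routes are finite and at most $2^n$ start at each vertex. At most $Q=nS2^n$ addresses occur on routes.

Execute instructions of kinds 1 and 2 until none is enabled. This takes at most $Q$ executions along any path. At each remaining leaf, apply the proof of Lemma 5 to the current set $H$. Its games are finite, because tame formulas are guarded and have finite closures. As there are no infinite routes, that proof produces an enabled reduct.

Use a derivation of least height for each derivable address. The reduct then has depth at most $Q$, and hence at most $(n+1)^{Q+1}$ vertices. Execute it. If it is modal, apply shortcuts to the expansion until it is reduced, and pass to the conclusion of the reduced net by (str).

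We obtain a finite cut-free derivation of size $(n+1)^{O(Q)}$. It derives the conclusion of $N$ from conclusions of reduced nets.

The construction depends only on the relative order of the tags. Identify reduced nets that are isomorphic by a map preserving labels, links and this order. By Lemma 9 there are $2^{O(S^2)}$ classes. Starting from the one-vertex net, build one finite derivation for each class reached, and connect each open leaf to the derivation for its class. The result is a finite cut-free derivation of size

$$2^{O(S^2)}\,(n+1)^{O(Q)}\;\le\;2^{2^{2^{O(n\log n)}}}.$$

Every branch of this derivation determines an infinite sequence of expansions and shortcuts. By Lemmas 8 and 6, it has a good trace. ∎

## 7. The master modality

We check that the theorem of [SS] is a special case of Theorem 1.

Read $\varphi\to\psi$ as $\neg\varphi\vee\psi$, and $\bot$ as the empty disjunction. Give $\Box^+\varphi$ the shape $\Box(\varphi\wedge\Box^+\varphi)$. A descent is good if it eventually cycles through some $\Box^+\varphi$, rather than through its negation. This condition is Borel, and all these formulas are tame.

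Read $\Gamma\Rightarrow\Delta$ as $\neg\Gamma,\Delta$. Every rule of [SS] is then derivable. An infinite branch of one of their proofs eventually keeps a formula $\varphi$ in focus, and passes through infinitely many right premises of the $\Box^+$ rule. It therefore has a good trace.

Conversely, a cut-free proof $\rho$ in our calculus can be read back corecursively, keeping a two-sided sequent and a node of $\rho$. Apply the implication rules exhaustively to the two-sided sequent. For each resulting leaf, walk up $\rho$, choosing at each conjunction a conjunct that was chosen on the way to that leaf. Every literal or modal formula met on the walk is represented in the leaf.

The walk cannot continue forever without a modal rule, since it would then have no good trace. If it reaches an axiom or an empty conjunction, the leaf is an axiom of [SS]. If it reaches (□), apply the $\Box$ or $\Box^+$ rule with the same principal formula, keeping all boxed formulas of the antecedent. For the $\Box^+$ rule, the choice of premise fixes the conjunct of $\varphi\wedge\Box^+\varphi$ in the next walk.

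An infinite branch of the result follows a branch of $\rho$ whose good trace eventually cycles through one formula $\Box^+\varphi$. From then on, this formula is principal in every modal rule and the right premise is always taken. This is the branch condition of [SS].

## 8. Scope

For μ-formulas, the mere existence of cut-free cyclic proofs follows from completeness and automata theory [NW], with smaller bounds. In that case the contribution of Theorem 3 is the direct transformation and its bound. Its output is a finite graph satisfying the trace condition, and does not carry the focus annotations of [AK].

One case remains open for the cyclic procedure: a cut formula with a cluster that both alternates fixed points and recurses through both boxes and diamonds. Theorem 1 eliminates such cuts, but we do not know a shortcut rule that makes the output finite.

## References

* [AK] B. Afshari, J. Kloibhofer. Cut elimination for the alternation-free modal mu-calculus. arXiv:2510.11293.
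* [ALM] B. Afshari, G. E. Leigh, G. Menéndez Turata. Demystifying μ. *Fundamenta Informaticae* 194 (2025).
* [Ar] A. Arnold. The μ-calculus alternation-depth hierarchy is strict on binary trees. *RAIRO Theoretical Informatics and Applications* 33 (1999).
* [BDS] D. Baelde, A. Doumane, A. Saurin. Infinitary proof theory: the multiplicative additive case. CSL 2016.
* [BS] E. Bauer, A. Saurin. On the cut-elimination of the modal μ-calculus: Linear Logic to the rescue. arXiv:2506.09791.
* [CL] G. Curzi, G. E. Leigh. Making progress: reducibility candidates and cut elimination in the ill-founded realm. arXiv:2602.01299.
* [Da] M. Dam. CTL\* and ECTL\* as fragments of the modal μ-calculus. *Theoretical Computer Science* 126 (1994).
* [DD] A. Das, A. De. A proof theory of (ω-)context-free languages, via non-wellfounded proofs. arXiv:2404.16231.
* [EJ] E. A. Emerson, C. S. Jutla. Tree automata, mu-calculus and determinacy. FOCS 1991.
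* [Fi] O. Finkel. The determinacy of context-free games. *Journal of Symbolic Logic* 78 (2013).
* [FS] J. Fortier, L. Santocanale. Cuts for circular proofs: semantics and cut-elimination. CSL 2013.
* [Ha] L. Harrington. Analytic determinacy and $0^\sharp$. *Journal of Symbolic Logic* 43 (1978).
* [Ma] D. A. Martin. Borel determinacy. *Annals of Mathematics* 102 (1975).
* [NW] D. Niwiński, I. Walukiewicz. Games for the μ-calculus. *Theoretical Computer Science* 163 (1996).
* [Sa] S. Safra. On the complexity of ω-automata. FOCS 1988.
* [Sh] D. Shamkanov. On structural proof theory of the modal logic K⁺ extended with infinitary derivations. arXiv preprint, 2023.
* [SS] B. Sierra Miranda, T. Studer. Cut elimination for a non-wellfounded system for the master modality. arXiv:2505.02700.
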